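\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\blkdiag}{blkdiag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ima}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sig}{\mathbf{\Sigma}}
\newcommand{\err}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\Hinf}{\mathcal H_\infty}
\newcommand{\one}{\mathbf 1}
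\newcommand{\bbm}{\begin{bmatrix}}
\newcommand{\ebm}{\end{bmatrix}}

\begin{document}

\title{From data to reduced-order models without common Gramians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies model reduction from noisy data when the systems explaining the data need not share generalized Gramians. Firstly, we prove an exact S-lemma for real contractions, expressed through the second and third eigenvalues of a two-parameter family of symmetric matrices. Next, we give necessary and sufficient conditions under which the data guarantee a finite reduction error, and under which they guarantee a prescribed $\Hinf$ error for a given model. No Slater condition and no common Gramian or storage function is assumed. Tests based on common matrices can be conservative by an arbitrarily large factor. Additionally, we show that the exact conditions are decidable in polynomial time. For a fixed reduced order and fixed numbers of inputs and outputs, the smallest achievable error is computable in polynomial time as well. Finally, we prove that deciding informativity is coNP-hard if the noise satisfies two quadratic matrix inequalities instead of one, or a bound on each sample.
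\end{abstract}

\section{Introduction}
Model reduction replaces a dynamical system by one of lower order with nearly the same input-output behavior. Balanced truncation \cite{moore} is widely used for this purpose, because it preserves asymptotic stability and has an $\Hinf$ error bound \cite{glover,antoulas}. If only noisy measurements are available, such guarantees must hold for every system that could have produced them. This is the viewpoint of data informativity \cite{informativity}.

Burohman, Besselink, Scherpen and Camlibel \cite{BBSC} brought this viewpoint to balanced truncation. Their noise model is a quadratic matrix inequality (QMI). Under a Slater condition, they prove that the systems explaining the data have \emph{common} generalized Gramians if and only if a rank condition holds and two linear matrix inequalities (LMIs) are feasible \cite[Thm.~2]{BBSC}. They then bound the distance to the true system by means of a common storage function.

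The Slater condition has since been removed from the underlying matrix S-lemma \cite{Slemma}, see \cite{petersen,QMI}. Common matrices, however, remain the standard assumption, also in the recent work \cite{huang}. Their conservatism for stabilization is studied in \cite{beyond}. The difficulty in dropping them is that the unknown system matrices are real and constant. For stability alone, this difficulty is resolved by the real stability radius formula of Qiu et al.\ \cite{qiu}, see also \cite{BRQ}. For $\Hinf$ performance, Hu and Qiu \cite{huqiu} obtained a one-sided bound, which they report to be often exact. A bound for a related Rayleigh quotient problem, exact under a simplicity assumption, is given in \cite{prajapati}. We are not aware of a characterization of the worst-case performance that is exact in all cases. This paper provides one and has the following contributions.

First, we prove an exact S-lemma for real contractions (Theorem~\ref{t:S}). Its certificate is either a single multiplier or a path of multipliers along which an eigenplane reverses its orientation. The idea of reading solvability of quadratic inequalities from the topology of eigenspaces over the multipliers is due to Agrachev, see \cite{agrachev}. Our proof is direct and does not use that theory.

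Second, we extend \cite[Thm.~2]{BBSC} to all data that allow a finite error guarantee (Theorem~\ref{t:inf}). This step combines known robust stability results. Our main result is its quantitative version, a necessary and sufficient condition for a given model to approximate the true system to a prescribed accuracy (Theorem~\ref{t:main}).

Third, we show that the exact a priori and a posteriori error bounds are decidable in polynomial time, and we treat the optimal choice of the reduced-order model (Theorem~\ref{t:poly}). Here we adapt the approach of \cite{barvinok,GP} to systems of few quadratic inequalities.

As the final contribution, we show that informativity is coNP-hard for two QMIs and for instantaneous noise bounds (Theorem~\ref{t:hard}). This explains the absence of tractable necessary and sufficient conditions for the latter noise model, which is pointed out in \cite{huang}.

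The paper is organized as follows. Section~\ref{s:prel} contains preliminaries and Section~\ref{s:S} states the S-lemma. The results on model reduction are in Section~\ref{s:main}. Section~\ref{s:ex} compares them with the LMI conditions by means of an example, and Section~\ref{s:concl} concludes. The longer proofs are collected in the Appendix.

\textit{Notation.} The Euclidean and spectral norms are denoted by $\|\cdot\|$, and a \emph{contraction} is a matrix of norm at most one. We write $\rho(A)$ for the spectral radius, $\sigma_2(\cdot)$ for the second largest singular value, and $N|N_{22}:=N_{11}-N_{12}N_{22}^{-1}N_{12}^\top$. The symbols $\top$ and $*$ denote the transpose and the conjugate transpose. The $j$th unit vector is $e_j$ and $\one$ is the vector of ones. \emph{Stable} means asymptotically stable. Results of \cite{BBSC} are numbered as in its arXiv version.

\section{Preliminaries}\label{s:prel}
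\subsection{Systems explaining the data}
We identify a system $\Sigma$ with its matrix $M=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$. The unknown true system is
\begin{equation}\label{e:sys}
\bbm x(k+1)\\ y(k)\ebm=M_{\rm true}\bbm x(k)\\u(k)\ebm+w(k),
\end{equation}
with $x\in\R^n$, $u\in\R^m$, $y\in\R^p$ and unknown noise $w\in\R^{n+p}$. The measurements are collected in
\[
Z_-:=\bbm x(0)&\cdots&x(L-1)\\u(0)&\cdots&u(L-1)\ebm,\qquad
Z_+:=\bbm x(1)&\cdots&x(L)\\y(0)&\cdots&y(L-1)\ebm.
\]
Given a noise model $\calN\subseteq\R^{(n+p)\times L}$, the set of systems explaining the data is $\sig:=\{M: Z_+-MZ_-\in\calN\}$. Except in Section~\ref{s:hard}, we take
\begin{equation}\label{e:noise}
\calN=\left\{Z:\bbm I&Z\ebm\Phi\bbm I&Z\ebm^\top\geq0\right\},\qquad
\Phi=\Phi^\top=\bbm\Phi_{11}&\Phi_{12}\\\Phi_{12}^\top&\Phi_{22}\ebm,
\end{equation}
under the following standing assumption from \cite{QMI}.

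\begin{assumption}\label{a:1}
We have $\Phi_{22}\leq0$, $\ker\Phi_{22}\subseteq\ker\Phi_{12}$, and $M_{\rm true}\in\sig$.
\end{assumption}

In contrast to \cite{BBSC}, the set $\calN$ may be unbounded or have empty interior. Define
\[
\calD:=\bbm I&Z_+\\0&-Z_-\ebm,\qquad N=\bbm N_{11}&N_{12}\\N_{12}^\top&N_{22}\ebm:=\calD\Phi\calD^\top .
\]
Then $M\in\sig$ if and only if $\bbm I&M\ebm N\bbm I&M\ebm^\top\geq0$. Note that $N_{22}=Z_-\Phi_{22}Z_-^\top\leq0$. If $\Phi_{22}<0$, then $N_{22}<0$ means that $Z_-$ has full row rank. The next lemma is known, see \cite[Sec.~3]{QMI}.

\begin{lemma}\label{l:ball}
If $N_{22}\eta=0$, then $M+a\eta^\top\in\sig$ for all $M\in\sig$ and $a\in\R^{n+p}$. If $N_{22}<0$, then $N|N_{22}\geq 0$ and
\begin{equation}\label{e:ball}
\sig=\{M_c+F\Delta R:\ \Delta\in\R^{\ell\times(n+m)},\ \|\Delta\|\leq1\},
\end{equation}
where $M_c:=-N_{12}N_{22}^{-1}$, $R:=(-N_{22})^{-1/2}$, and $F$ has full column rank $\ell$ with $FF^\top=N|N_{22}$.
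\end{lemma}

We call $M_c=\left[\begin{smallmatrix}A_c&B_c\\C_c&D_c\end{smallmatrix}\right]$ the \emph{central system} $\Sigma_c$. The first $n$ rows of $F$ are denoted by $F_x$, its last $p$ rows by $F_y$, and the first $n$ columns of $R$ by $R_x$. The Slater condition of \cite{BBSC} corresponds to $\ell=n+p$. We allow every $\ell\geq0$, and thus also noise confined to a subspace. This case arises for input-output data of an autoregressive model, with $x$ composed of past inputs and outputs \cite{behavioral}.

\begin{remark}\label{r:realize}
For $m=p=1$, every $N$ with $N_{22}<0$ and $N|N_{22}>0$ occurs under the hypotheses of \cite{BBSC}. Indeed, take $L=n+1$ and the trajectory with $Z_-=I$, $x(L)=0$ and $y=0$. Then $\calD^2=I$, so $\Phi:=\calD N\calD^\top$ produces $N$. Moreover, $\Phi_{22}=N_{22}$ and $\Phi|\Phi_{22}=N|N_{22}$.
\end{remark}

\subsection{Generalized Gramians and reduction errors}
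Matrices $P>0$ and $Q>0$ are \emph{generalized Gramians} of $\Sigma$ if
\begin{equation}\label{e:gram}
APA^\top-P+BB^\top<0,\qquad A^\top QA-Q+C^\top C<0 .
\end{equation}
They exist if and only if $\Sigma$ is stable. For a stable model $\hat\Sigma$ of any order, we define
\[
\err(\hat\Sigma):=\sup_{\Sigma\in\sig}\|\Sigma-\hat\Sigma\|_{\Hinf},
\]
with $\err(\hat\Sigma):=\infty$ if some system in $\sig$ is not stable. Since any element of $\sig$ can be the true system, this is the best bound on $\|\Sigma_{\rm true}-\hat\Sigma\|_{\Hinf}$ that the data can provide. The infimum of $\err(\hat\Sigma)$ over stable models of order $r$ is denoted by $\err_r$.

\section{An exact S-lemma for real contractions}\label{s:S}
A real contraction acting on a complex vector is described by one Hermitian and one complex symmetric form, cf.\ \cite{BRQ}.

\begin{lemma}\label{l:contr}
For complex vectors $\xi$ and $\omega$, there is a real contraction $\Delta$ with $\omega=\Delta\xi$ if and only if
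$\|\xi\|^2-\|\omega\|^2\geq|\xi^\top\xi-\omega^\top\omega|$.
\end{lemma}
\begin{proof}
Such a $\Delta$ exists if and only if $\|\re(e^{i\theta}\omega)\|\leq\|\re(e^{i\theta}\xi)\|$ for all $\theta\in\R$. Now use the identity $2\|\re(e^{i\theta}\xi)\|^2=\|\xi\|^2+\re(e^{2i\theta}\xi^\top\xi)$.
\end{proof}

Motivated by this, let $h_j(v)=v^*H_jv$, $j=0,1$, be Hermitian forms on $\C^d$, and let $s(v)=v^\top Sv$ with $S=S^\top\in\C^{d\times d}$. We ask when $h_1(v)\geq|s(v)|$ and $v\neq0$ imply $h_0(v)<0$. For a multiplier $\tau=(t,b)$ in the triangle
\[
\calT:=\{(t,b):t\geq0,\ b\geq0,\ t+b\leq1\},
\]
define
\begin{equation}\label{e:q}
q_\tau(v):=t\,h_0(v)+(1-t)\,h_1(v)+b\re s(v).
\end{equation}
This is a real quadratic form on $\C^d\cong\R^{2d}$. Denote its eigenvalues by $\lambda_1(\tau)\geq\dots\geq\lambda_{2d}(\tau)$, and put $\lambda_3:=-\infty$ if $d=1$. Where $\lambda_2(\tau)>\lambda_3(\tau)$, the eigenvectors for $\lambda_1(\tau)$ and $\lambda_2(\tau)$ span a real plane $\calV(\tau)$, which depends continuously on $\tau$.

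We call the edge $b=0$ the \emph{base} of $\calT$. On the base, $q_\tau$ is Hermitian, so $\calV(\tau)$ is a complex line. Its orientation given by a basis $(v,iv)$ is called \emph{positive}.

\begin{definition}\label{d:rev}
Let $\Gamma$ be a continuous path in $\calT$ along which $\lambda_2>\lambda_3$, and transport an orientation of $\calV$ continuously along it. The path is \emph{reversing} if one of the following holds:
\begin{enumerate}
\item[(a)] it is closed, and the initial and final orientations differ;
\item[(b)] both endpoints are on the base, and the orientation is positive at exactly one of them.
\end{enumerate}
\end{definition}

With the infimum taken over all reversing paths and $\inf\emptyset=\infty$, define
\begin{equation}\label{e:nu}
\nu(h_0,h_1,s):=\min\Big\{\min_{\tau\in\calT}\lambda_2(\tau),\ \inf_{\Gamma}\max_{\tau\in\Gamma}\lambda_3(\tau)\Big\}.
\end{equation}

\begin{theorem}\label{t:S}
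For all Hermitian forms $h_0,h_1$ and every complex symmetric form $s$,
\[
\max_{\|v\|=1}\min\{h_0(v),\,h_1(v)-|s(v)|\}=\nu(h_0,h_1,s).
\]
In particular, $h_0(v)<0$ for all $v\neq0$ with $h_1(v)\geq|s(v)|$ if and only if $\nu(h_0,h_1,s)<0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:S}.
\end{proof}

The first term in \eqref{e:nu} is the natural analogue of the formulas in \cite{qiu,BRQ}. The second term cannot be omitted.

\begin{example}
Let $h_0=|v_1|^2-|v_2|^2$, $h_1=3|v_2|^2-|v_1|^2$ and $s=4v_1v_2$. In the variables $(v_1,\bar v_2)$, the form $q_\tau$ is Hermitian with matrix
$\left[\begin{smallmatrix}2t-1&2b\\2b&3-4t\end{smallmatrix}\right]$.
Hence $\lambda_2\geq\max\{2t-1,3-4t\}\geq\frac13$ on $\calT$, and no single multiplier is a certificate.

Now follow the edges from $(0,0)$ via $(0,1)$ to $(1,0)$. The determinant equals $-3-4b^2$ on the first edge and $-12t^2+18t-7$ on the second. Both are negative, so $\lambda_3<0$. Along this path $\calV=\{(z\cos\phi,\bar z\sin\phi):z\in\C\}$, where $\phi$ moves from $\pi/2$ to $0$. The basis given by $z=1$ and $z=i$ is negative at the start and positive at the end. The path is thus reversing, and $\nu<0$.
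\end{example}

\section{Data-driven model reduction without common Gramians}\label{s:main}
\subsection{Data informativity for Lyapunov balancing}
We relax \cite[Def.~1]{BBSC} by allowing the Gramians to depend on the system.

\begin{definition}\label{d:inf}
The data are \emph{informative for Lyapunov balancing (LB)} if there are bounded maps $P$ and $Q$ on $\sig$ such that $P(M)$ and $Q(M)$ are generalized Gramians of $M$ for every $M\in\sig$. They are \emph{informative for generalized Lyapunov balancing (GLB)} if these maps can be chosen constant.
\end{definition}

\begin{problem}
Characterize the data that are informative for LB. For such data, determine the exact error $\err(\hat\Sigma)$ of a given model, and find reduced-order models whose error is optimal or close to optimal.
\end{problem}

If $N_{22}<0$ and $\rho(A_c)<1$, define $G_c(\zeta):=R_x(\zeta I-A_c)^{-1}F_x$. For a complex matrix $G$, let
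\[
\mu_\R(G):=\inf_{0<\beta\leq1}\sigma_2\left(\bbm\re G&-\beta\ima G\\ \beta^{-1}\ima G&\re G\ebm\right).
\]
If $\ell=0$, the conditions on $G_c$ below are void.

\begin{theorem}\label{t:inf}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] the data are informative for LB;
\item[(ii)] $\err(\hat\Sigma)<\infty$ for some, and hence every, stable model $\hat\Sigma$;
\item[(iii)] $N_{22}<0$, $\rho(A_c)<1$, and $\mu_\R(G_c(\zeta))<1$ for all $|\zeta|=1$.
\end{enumerate}
Moreover, the data are informative for GLB if and only if $N_{22}<0$, $\rho(A_c)<1$, and $\|G_c(\zeta)\|<1$ for all $|\zeta|=1$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:inf}.
\end{proof}

The last statement replaces the two LMIs of \cite[Thm.~2]{BBSC} by one norm test, which corresponds to fixing $\beta=1$ in (iii). By (ii), informativity for LB is the weakest condition under which any method can guarantee a finite error.

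\subsection{Reduced-order models}
Let $\sigma_1^c\geq\dots\geq\sigma_n^c\geq0$ be the Hankel singular values of $\Sigma_c$. Truncating the central system gives a model that is within an explicit factor of the optimum, whether or not common Gramians exist.

\begin{proposition}\label{p:BT}
Suppose that the data are informative for LB and $\sigma^c_r>\sigma^c_{r+1}$. Let $\hat\Sigma_c$ be the balanced truncation of order $r$ of a minimal realization of $\Sigma_c$. Then $\hat\Sigma_c$ is stable and
\[
\max\{\tfrac12\err(\Sigma_c),\,\sigma^c_{r+1}\}\leq\err_r\leq\err(\hat\Sigma_c)\leq\err(\Sigma_c)+2\sum_{i>r}\sigma_i^c\leq2(n-r+1)\,\err_r .
\]
\end{proposition}
\begin{proof}
Stability and $\|\Sigma_c-\hat\Sigma_c\|_{\Hinf}\leq2\sum_{i>r}\sigma^c_i$ are standard \cite{antoulas}, and the triangle inequality gives the third inequality. Let $\hat\Sigma$ be any stable model of order $r$. Since $\Sigma_c\in\sig$, we have $\err(\Sigma_c)\leq2\err(\hat\Sigma)$ and $\err(\hat\Sigma)\geq\|\Sigma_c-\hat\Sigma\|_{\Hinf}\geq\sigma^c_{r+1}$. This gives the first and the last inequality.
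\end{proof}

The term $\err(\Sigma_c)$ is due to the noise and the sum is due to truncation. If common Gramians exist, they dominate the Gramians of $\Sigma_c$. The sum is then no larger than the corresponding sum of generalized Hankel singular values in \cite{BBSC}.

\subsection{Distance to the true system}
Let $\hat\Sigma$ be a stable model with transfer function $\hat G$, and let $\gamma>0$. Suppose that $N_{22}<0$ and $\rho(A_c)<1$. For $|\zeta|=1$ and $v=(\omega,u)\in\C^{\ell+m}$, put
\begin{equation}\label{e:signals}
x:=(\zeta I-A_c)^{-1}(F_x\omega+B_cu),\qquad \xi:=R\bbm x\\u\ebm,\qquad \tilde y:=C_cx+D_cu+F_y\omega-\hat G(\zeta)u .
\end{equation}
These vectors are linear in $v$, so they define forms
\begin{equation}\label{e:forms}
h_0^\zeta:=\|\tilde y\|^2-\gamma^2\|u\|^2,\qquad h_1^\zeta:=\|\xi\|^2-\|\omega\|^2,\qquad s^\zeta:=\xi^\top\xi-\omega^\top\omega .
\end{equation}
The forms depend only on $N$, $\hat\Sigma$ and $\gamma$. We can now state the main result.

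\begin{theorem}\label{t:main}
Let $\hat\Sigma$ be a stable model of any order and let $\gamma>0$. Then $\err(\hat\Sigma)<\gamma$ if and only if
\begin{enumerate}
\item[(i)] $N_{22}<0$,
\item[(ii)] $\rho(A_c)<1$,
\item[(iii)] $\nu(h_0^\zeta,h_1^\zeta,s^\zeta)<0$ for all $|\zeta|=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Stability of the systems in $\sig$ is part of the conclusion. At each frequency, (iii) involves two scalar multipliers and matrices of size $2(\ell+m)$.

Theorem~\ref{t:main} is the exact form of the a posteriori bound of \cite{BBSC}. The a priori bound of that paper concerns the set
\[
\hat\sig:=\{(\hat W^\top A\hat V,\ \hat W^\top B,\ C\hat V,\ D):(A,B,C,D)\in\sig\}
\]
for projection matrices $\hat V,\hat W\in\R^{n\times r}$. Although the exact conditions are not LMIs, both bounds can be decided in polynomial time.

\begin{theorem}\label{t:poly}
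Let the data, $\Phi$, $\gamma>0$, the stable model $\hat\Sigma$ and the matrices $\hat V,\hat W$ be rational. Each of the following can be decided in time polynomial in the bit length of the input:
\begin{enumerate}
\item[(i)] whether the data are informative for LB;
\item[(ii)] whether $\err(\hat\Sigma)<\gamma$;
\item[(iii)] whether all $\Sigma\in\sig$ and $\Sigma'\in\hat\sig$ are stable and satisfy $\|\Sigma-\Sigma'\|_{\Hinf}<\gamma$.
\end{enumerate}
Moreover, fix $r$, $m$ and $p$, while $n$ and $L$ are arbitrary. Then $\err_r$ is infinite or algebraic, and can be computed exactly in polynomial time. If $\err_r<\gamma$, a stable model of order $r$ with algebraic entries and error less than $\gamma$ can also be computed in polynomial time.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

The degree of these polynomial bounds is large, so Theorem~\ref{t:poly} is a statement about complexity rather than a practical algorithm.

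\subsection{Other noise models}\label{s:hard}
Definition~\ref{d:inf} makes sense for any $\calN$. The next result shows that, unless $\mathrm P=\mathrm{NP}$, no polynomial-time test extends from one QMI to two.

\begin{theorem}\label{t:hard}
Deciding informativity for GLB is coNP-hard, and so is deciding informativity for LB, for each of the following noise models:
\begin{enumerate}
\item[(i)] $\calN$ is the intersection of two sets of the form \eqref{e:noise}. This holds even if $m=p=1$, both sets are bounded, and some system satisfies both QMIs strictly.
\item[(ii)] $\calN$ is given by $\|w(k)\|\leq1$ for $k=0,\dots,L-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

\section{Illustrative example}\label{s:ex}
Let $n=2$, $m=p=1$, $0<a<1$ and $\epsilon,\eta>0$. Consider the set \eqref{e:ball} with
\[
M_c=\bbm0&1&0\\-a&0&1\\1&0&0\ebm,\qquad F=\diag(\eta,1,\eta),\qquad R=\diag(\eta,\epsilon,\eta).
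\]
By Remark~\ref{r:realize}, it arises from data that satisfy the rank and Slater conditions of \cite{BBSC}. It contains the systems $\Sigma_\delta$, $|\delta|\leq\epsilon$, obtained by placing $\delta$ in the $(2,2)$ entry of $M_c$. As $\eta\to0$, it shrinks to this family. The transfer function of $\Sigma_\delta$ is $1/(\zeta^2-\delta\zeta+a)$.

First, we compare the two notions of informativity. The system $\Sigma_\delta$ is stable if and only if $|\delta|<1+a$. Hence the data are informative for LB if $\epsilon<1+a$ and $\eta$ is small. Suppose, on the other hand, that $P$ is a common generalized controllability Gramian. Evaluate the first inequality in \eqref{e:gram} at the vector $(\pm a,1)$ for $\delta=\pm\epsilon$ and add the results. This gives
\begin{equation}\label{e:blow}
\big(1-(a+\epsilon)^2\big)P_{22}>1 .
\end{equation}
Thus GLB requires $\epsilon<1-a$. The ratio $(1+a)/(1-a)$ of the two thresholds is unbounded.

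Next, we compare the error bounds. Take $a=\frac12$ and $\epsilon<\frac12$. As $\eta\to0$, the norm $\|G_c\|_{\Hinf}$ tends to $\epsilon/(1-a)<1$, so the data are informative for GLB for small $\eta$. With $J=\diag(1,-1)$, the set $\sig$ is invariant under $M\mapsto\blkdiag(-J,1)\,M\blkdiag(J,1)$. By averaging, there are diagonal common Gramians, and a small perturbation makes the generalized Hankel singular values distinct.

Truncation to order one then retains one of the two state coordinates, up to scaling. In either case, the transfer functions in $\hat\sig$ tend uniformly to zero as $\eta\to0$. The poles of $\Sigma_\delta$ have modulus $\sqrt a$, so $\|\Sigma_\delta\|_{\Hinf}\leq(1-\sqrt a)^{-2}<12$. Therefore, for every $\epsilon<\frac12$ and sufficiently small $\eta$,
\[
\|\Sigma-\Sigma'\|_{\Hinf}<12\qquad\text{for all }\Sigma\in\sig,\ \Sigma'\in\hat\sig .
\]

Let $\hat\Sigma_0\in\hat\sig$ be the truncation of $\Sigma_c$, and note that its state matrix is zero. Let $(A_d,B_d,C_d,D_d)$ be the usual realization of $\Sigma-\hat\Sigma_0$, with $A_d=\blkdiag(A,0)$. The LMIs in \cite[Thm.~3 and Prop.~3]{BBSC} at level $\gamma$ each imply that a single $K>0$ satisfies
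\[
\bbm A_d&B_d\\C_d&D_d\ebm\bbm K&0\\0&\gamma^{-2}\ebm\bbm A_d&B_d\\C_d&D_d\ebm^\top<\bbm K&0\\0&1\ebm\qquad\text{for all }\Sigma\in\sig .
\]
If $K_{11}$ is the leading $2\times2$ block of $K$, then $P:=\gamma^2K_{11}$ is a common Gramian. Moreover, for $\Sigma=\Sigma_\delta$,
\[
1>C_dKC_d^\top\geq C_dA_dKA_d^\top C_d^\top=\gamma^{-2}P_{22}.
\]
By \eqref{e:blow}, $\gamma^2>1/(1-(\frac12+\epsilon)^2)$. So both LMI bounds tend to infinity as $\epsilon\to\frac12$, while the exact errors stay below $12$. In particular, the `only if' parts of those two results, as stated in the arXiv version, are valid only when a common $K$ is required.

\section{Conclusion}\label{s:concl}
We have characterized when noisy data guarantee a prescribed reduction error, without a Slater condition and without common Gramians. The characterization rests on an exact S-lemma for real contractions. For one QMI, the exact conditions are decidable in polynomial time. For two QMIs or instantaneous bounds, informativity itself is coNP-hard.

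Two questions remain open. The optimal error $\err_r$ has been computed only for fixed $r$, $m$ and $p$, and in general we have only the factor of Proposition~\ref{p:BT}. Also, we have no eigenvalue formula like \eqref{e:nu} for the a priori error, which involves two independent contractions.

\appendix[Proofs]

\subsection{Proof of Theorem~\ref{t:S}}\label{app:S}
We use the following classical facts, see \cite{polik,calabi}.

\begin{lemma}\label{l:classic}
Let $a$ and $a'$ be quadratic forms on a real space of finite dimension $k\geq1$.
\begin{enumerate}
\item[(i)] If $a(v)<0$ for all $v\neq0$ with $a'(v)\geq0$, then $a+\mu a'$ is negative definite for some $\mu\geq0$.
\item[(ii)] If $a(v)<0$ for all $v\neq0$ with $a'(v)=0$, then $a+\mu a'$ is negative definite for some $\mu\in\R$.
\item[(iii)] If $k\neq2$ and $a,a'$ have no common zero $v\neq0$, then some linear combination of them is definite.
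\end{enumerate}
\end{lemma}

Call $v\neq0$ \emph{feasible} if $h_0(v)\geq0$ and $h_1(v)\geq|s(v)|$. Subtracting $c\|v\|^2$ from both $h_0$ and $h_1$ lowers both sides of the claimed identity by $c$. It therefore suffices to prove that $\nu<0$ if and only if no vector is feasible.

We first describe the eigenvalues locally. Let $c$ be an eigenvalue of $q_{\bar\tau}$ with eigenspace $\calK$. For $\tau\in\R^2$ near $\bar\tau$, the spectral subspace of $q_\tau$ for the eigenvalues near $c$ has an orthonormal basis that depends smoothly on $\tau$. In this basis, $q_\tau$ is a smooth symmetric matrix $\Theta(\tau)$, and
\begin{equation}\label{e:local}
\Theta(\tau)=cI+(q_\tau-q_{\bar\tau})|_\calK+O(\|\tau-\bar\tau\|^2).
\end{equation}
Call $\tau'\in\calT$ a \emph{descent point} if $q_{\tau'}|_\calK<cI$. In that case the derivative of $\Theta$ at $\bar\tau$ in the direction $\tau'-\bar\tau$ is negative definite. By continuity of the derivative, there are $\kappa,\theta_0>0$ such that
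\begin{equation}\label{e:descent}
\lambda_j\big(\tau+\theta(\tau'-\tau)\big)\leq\lambda_j(\tau)-\kappa\theta
\end{equation}
for all $\tau$ near $\bar\tau$, all $0\leq\theta\leq\theta_0$, and all $j$ with $\lambda_j(\bar\tau)=c$.

Call $\bar\tau$ \emph{conical} if it is interior to $\calT$, $\dim\calK=2$, and $(q_\tau-q_{\bar\tau})|_\calK$ is indefinite for all $\tau\neq\bar\tau$. By \eqref{e:local}, $\Theta(\tau)$ then has one eigenvalue above $c$ and one below $c$ on a punctured neighborhood of $\bar\tau$.

\begin{lemma}\label{l:alt}
Suppose that no vector is feasible, $\bar\tau\in\calT$ is not on the base, and $c\geq0$. Then there is a descent point, or $\bar\tau$ is conical.
\end{lemma}
\begin{proof}
The forms \eqref{e:q} at the vertices of $\calT$ are $h_0$, $h_1$ and $h_1+\re s$. Subtract $c\|v\|^2$ from each and restrict to $\calK$, to obtain $a_0,a_1,a_2$. A descent point exists if and only if a nonnegative combination of the $a_j$ is negative definite. The barycentric coordinates $\pi_j$ of $\bar\tau$ satisfy
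\[
\pi_0a_0+\pi_1a_1+\pi_2a_2=0,\qquad\pi_2>0 .
\]

We claim that no nonzero $v\in\calK$ has $a_j(v)\geq0$ for all $j$. Indeed, since $v$ is an eigenvector, $q_{\bar\tau}(e^{i\theta}v)$ is stationary at $\theta=0$. As $\pi_2>0$, this gives $\ima s(v)=0$. If all $a_j(v)\geq0$, then $a_2(v)=0$ and $s(v)=a_2(v)-a_1(v)\leq0$. Hence $h_1(v)-|s(v)|=c\|v\|^2\geq0$ and $h_0(v)\geq c\|v\|^2\geq0$. So $v$ is feasible, which proves the claim.

If $\pi_0=\pi_1=0$, then $a_2=0$, and Lemma~\ref{l:classic}(i) gives a descent point. If $\{j,k\}=\{0,1\}$ and $\pi_j=0<\pi_k$, then $a_2$ is a negative multiple of $a_k$. By the claim, $a_j(v)<0$ whenever $v\neq0$ and $a_k(v)=0$. Lemma~\ref{l:classic}(ii) gives a descent point.

Finally, let all $\pi_j>0$. Then $a_0$ and $a_1$ have no common zero $v\neq 0$, and every real combination of them is a nonnegative combination of $a_0,a_1,a_2$. Suppose that there is no descent point. By Lemma~\ref{l:classic}(iii), $\dim\calK=2$. Suppose that a nontrivial combination $a'$ of $a_0,a_1$ is semidefinite, and let $a$ be a combination with independent coefficients. The zeros of $a'$ form a subspace on which $a$ vanishes only at the origin, so $a$ is definite there. Lemma~\ref{l:classic}(ii) then gives a definite combination, which is a contradiction. Thus all nontrivial combinations are indefinite, and $\bar\tau$ is conical.
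\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:S}]
Suppose first that $v$ is feasible. Then $q_\tau\geq0$ on the real plane $\C v$ for every $\tau\in\calT$, so $\lambda_2\geq0$ on $\calT$. Where $\lambda_3(\tau)<0$, the form $q_\tau$ is negative definite on $\calV(\tau)^\perp$. There, the orthogonal projections of $v$ and $iv$ form a basis of $\calV(\tau)$ that depends continuously on $\tau$. On the base the projection is complex linear, so this basis is positive. Hence no path with $\lambda_3<0$ is reversing, and $\nu\geq0$.

Conversely, suppose that no vector is feasible and that $\lambda_2\geq0$ on $\calT$. We must find a reversing path along which $\lambda_3<0$.

\emph{Step 1: perturbation.} Hermitian matrices with a multiple eigenvalue form a semialgebraic set of codimension three. Hence there is an arbitrarily small Hermitian $Z>0$ such that $tH_0+(1-t)H_1+Z$ has simple eigenvalues for all $t\in[0,1]$. For small $Z$, there is still no feasible vector after adding $Z$ to $H_0$ and $H_1$.

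Suppose that the perturbed forms have a reversing path with $\lambda_3<0$. Along this path, $\lambda_3<0\leq\lambda_2$ holds for every perturbation $\theta Z$ with $0\leq\theta\leq1$. So $\calV$ depends continuously on $\theta$, and the path is also reversing for $\theta=0$. We may therefore assume that all eigenspaces on the base are complex lines and that $\lambda_*:=\min_\calT\lambda_2>0$.

\emph{Step 2: there is a reversing path with $\lambda_3<\lambda_*$.} Let $\bar\tau$ minimize $\lambda_2$, and take $c=\lambda_*$. Suppose that $\bar\tau$ is on the base. Then $\calK=\C v$ belongs to $\lambda_1=\lambda_2$. Since $v$ is not feasible, $h_0$ or $h_1+\re s$ takes a negative value on $\calK$. By \eqref{e:local}, $\lambda_2$ decreases in the direction of the corresponding vertex, which contradicts minimality.

So $\bar\tau$ is not on the base. By \eqref{e:descent} there is no descent point, and by Lemma~\ref{l:alt} the point $\bar\tau$ is conical. By minimality, $\lambda_2$ is the larger eigenvalue of $\Theta$. Hence $\lambda_1(\bar\tau)>c$, and $\lambda_3<c<\lambda_2$ on a punctured neighborhood of $\bar\tau$. (For $d=1$ this is already a contradiction.)

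Write the traceless part of $\Theta(\tau)$ as
$\varrho\left[\begin{smallmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{smallmatrix}\right]$ with $\varrho\geq0$.
It vanishes at $\bar\tau$. Its derivative there is invertible, because an indefinite matrix is not a multiple of $I$. So $\phi$ changes by $\pm2\pi$ along a small circle around $\bar\tau$, and the eigenvector $(\cos\frac\phi2,\sin\frac\phi2)$ for $\lambda_2$ changes sign. The eigenvector for $\lambda_1$ can be chosen continuously on the whole disc. The circle is therefore reversing.

\emph{Step 3: lowering the path.} Let $\Omega_{c'}:=\{\tau\in\calT:\lambda_3(\tau)<c'\}$. Let $c$ be the infimum of all $c'\leq\lambda_*$ for which $\Omega_{c'}$ contains a reversing path. Since paths are compact, $c<\lambda_*$ and $\Omega_c$ contains no reversing path. We need to show that $c<0$, so assume that $c\geq0$.

By transport along paths, $\calV$ has a continuous orientation $o$ on $\Omega_c$ that is positive on the base. Let $\Omega:=\{\tau\in\calT:\lambda_3(\tau)\leq c\}$. We claim that every $\bar\tau\in\Omega$ has an open neighborhood $U$ in $\calT$, with a continuous orientation $o_{\bar\tau}$ of $\calV$, such that:
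\begin{enumerate}
\item[(A)] $o_{\bar\tau}=o$ on $U\cap\Omega_c$, and $o_{\bar\tau}$ is positive at the points of $U$ on the base;
\item[(B)] every point of $U\cap\Omega$ other than $\bar\tau$ is on the base or in the closure of $\Omega_c$.
\end{enumerate}
This is clear for $\bar\tau\in\Omega_c$, so let $\lambda_3(\bar\tau)=c$. Since $\lambda_2>c$, the largest eigenvalue of $\Theta$ is $\lambda_3$. Choose a small convex neighborhood $U'$ of $\bar\tau$ in $\calT$ on which $\calV$ is defined, and which avoids the base unless $\bar\tau$ is on it. On $U'$, the plane $\calV$ has exactly two continuous orientations. We distinguish three cases.

\emph{Case 1: there is a descent point $\tau'$, and $\tau'$ is on the base if $\bar\tau$ is.} Put $f_\theta(\tau):=\tau+\theta(\tau'-\tau)$. By \eqref{e:descent}, for a small $\theta_0$ and a sufficiently small convex neighborhood $U\subseteq U'$,
\[
f_\theta(U\cap\Omega)\subseteq U'\cap\Omega_c\quad(0<\theta\leq\theta_0),\qquad f_{\theta_0}(U)\subseteq U'\cap\Omega_c .
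\]
The first inclusion gives (B). Let $o_{\bar\tau}$ be the orientation on $U'$ that agrees with $o$ on the connected set $f_{\theta_0}(U)$. Every point of $U\cap\Omega_c$ is joined to this set by a segment in $U'\cap\Omega_c$. If $\bar\tau$ is on the base, then so is $f_{\theta_0}(\bar\tau)$. This gives (A).

\emph{Case 2: $\bar\tau$ is conical.} Then $\lambda_3>c$ on a punctured neighborhood, and either orientation satisfies (A) and (B).

\emph{Case 3: $\bar\tau$ is on the base, and $\calK=\C v$ with $\|v\|=1$ and $s(v)\neq0$.} On the base, $\Theta$ is a multiple of $I$. Hence $\Theta(t,b)=\lambda_3(t,0)I+b\Xi(t,b)$ with $\Xi$ smooth. By \eqref{e:local}, $\Xi(\bar\tau)=(\re s)|_\calK$, which has the simple eigenvalues $\pm|s(v)|$. So, for $b\geq0$, we have $\lambda_3(t,b)=\lambda_3(t,0)+b\chi(t,b)$, where $\chi$ is smooth and positive near $\bar\tau$. Thus $\lambda_3$ is strictly increasing in $b$ on a set $U\subseteq U'$ obtained by intersecting $\calT$ with a small open square centered at $\bar\tau$. This gives (B). It also shows that every point of $U\cap\Omega_c$ is joined to the base by a vertical segment in $U\cap\Omega_c$. The orientation on $U'$ that is positive on the base therefore satisfies (A).

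These cases are exhaustive. Off the base, this is Lemma~\ref{l:alt}. On the base, if $s(v)=0$, then $h_0(v)<0$ or $h_1(v)<0$ because $v$ is not feasible. An endpoint of the base is then a descent point. This proves the claim.

By (A), (B) and continuity, $o_{\bar\tau}(\tau)=o_\tau(\tau)$ for all $\tau\in U\cap\Omega$. Hence $\tau\mapsto o_\tau(\tau)$ is a continuous orientation on the compact set $\Omega$ that is positive on the base. Represent it by a unit vector in $\bigwedge^2\R^{2d}$, and extend this vector continuously to $\calT$. Near $\Omega$, its projection onto the line $\bigwedge^2\calV(\tau)$ is nonzero and defines an orientation that is positive on the base. By compactness, this holds on $\Omega_{c'}$ for some $c'\in(c,\lambda_*)$. Then $\Omega_{c'}$ contains no reversing path, which contradicts the definition of $c$. Therefore $c<0$, and $\nu<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:inf}}\label{app:inf}
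We begin with an observation that holds for any noise model.

\begin{lemma}\label{l:compact}
Let $\sig$ be compact. The data are informative for LB if and only if all systems in $\sig$ are stable, and then $\err(\hat\Sigma)<\infty$ for every stable $\hat\Sigma$. They are informative for GLB if and only if some $P>0$ satisfies $APA^\top<P$ on $\sig$.
\end{lemma}
\begin{proof}
Necessity is clear in both statements. On stable systems, the $\Hinf$ norm and the solutions of $P=APA^\top+BB^\top+I$ and $Q=A^\top QA+C^\top C+I$ depend continuously on $M$. They are thus bounded on $\sig$. If $APA^\top<P$, then $A^\top P^{-1}A<P^{-1}$. By compactness, large multiples of $P$ and $P^{-1}$ are common generalized Gramians.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
Suppose that $N_{22}\eta=0$ with $\eta=(\eta_x,\eta_u)\neq0$, and apply Lemma~\ref{l:ball}. If $\eta_x\neq0$, the trace of $A$ is unbounded on $\sig$, so some system is not stable. Otherwise $B$ and $D$ are unbounded on $\sig$. Since $P(M)>BB^\top$ and $\|\Sigma-\hat\Sigma\|_{\Hinf}\geq\|D-\hat D\|$, both (i) and (ii) fail in either case.

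So let $N_{22}<0$. Then $\sig$ is compact and connected. By Lemma~\ref{l:compact}, each of (i) and (ii) is equivalent to stability of $A=A_c+F_x\Delta R_x$ for all real contractions $\Delta$. This holds if and only if $\rho(A_c)<1$ and no such $A$ has an eigenvalue on the unit circle. For $|\zeta|=1$,
\[
\det(\zeta I-A)=\det(\zeta I-A_c)\det(I-\Delta G_c(\zeta)).
\]
By \cite{qiu}, the smallest norm of a real $\Delta$ with $\det(I-\Delta G)=0$ is $1/\mu_\R(G)$. This gives the equivalence with (iii).

The statement on GLB follows from Lemma~\ref{l:compact} and the small-gain theorem for quadratic stability \cite{packard}. The latter says that some $P>0$ satisfies $APA^\top<P$ for all $A=A_c+F_x\Delta R_x$ with $\Delta$ a real contraction if and only if $\rho(A_c)<1$ and $\|G_c\|_{\Hinf}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{app:main}
\begin{proof}
By Theorem~\ref{t:inf}, (i) and (ii) are necessary, so we assume them. Fix $|\zeta|=1$. By Lemma~\ref{l:contr}, $h_1^\zeta(v)\geq|s^\zeta(v)|$ holds if and only if $\omega=\Delta\xi$ for a real contraction $\Delta$. With $M=M_c+F\Delta R$, the equations \eqref{e:signals} then give
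\begin{equation}\label{e:loop}
\zeta x=Ax+Bu,\qquad\tilde y=Cx+Du-\hat G(\zeta)u .
\end{equation}
Conversely, every solution of \eqref{e:loop} with $M\in\sig$ arises in this way, from $\omega=\Delta R\left[\begin{smallmatrix}x\\u\end{smallmatrix}\right]$. Moreover, $v\neq0$ if and only if $(x,u)\neq0$.

By Theorem~\ref{t:S}, we conclude that $\nu(h_0^\zeta,h_1^\zeta,s^\zeta)\geq0$ if and only if, for some $M\in\sig$, \eqref{e:loop} has a solution with $(x,u)\neq0$ and $\|\tilde y\|\geq\gamma\|u\|$. This happens exactly when $\zeta$ is an eigenvalue of $A$, or else
\[
\|C(\zeta I-A)^{-1}B+D-\hat G(\zeta)\|\geq\gamma .
\]
Since $\sig$ is connected and $A_c$ is stable, (iii) therefore holds if and only if every $\Sigma\in\sig$ is stable and satisfies $\|\Sigma-\hat\Sigma\|_{\Hinf}<\gamma$. By compactness of $\sig$, this is equivalent to $\err(\hat\Sigma)<\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:poly}}\label{app:poly}
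We use the following fact \cite[Ch.~11 and 14]{BPR}. For first-order formulas over the reals with a bounded number of variables, quantifier elimination and the computation of algebraic sample points take time polynomial in the length of the formula and the degrees of its polynomials. The next lemma is a parametric version of the idea in \cite{barvinok,GP}.

\begin{lemma}\label{l:few}
Fix $k$ and the number of entries of $\vartheta$. Let $Q_1(\vartheta),\dots,Q_k(\vartheta)$ be symmetric $d\times d$ matrices whose entries are polynomials in $\vartheta$ of bounded degree with rational coefficients. One can construct in polynomial time a first-order formula in $\vartheta$, with a bounded number of variables and polynomially bounded degrees, that is equivalent to
\begin{equation}\label{e:few}
\exists\,x\in\R^d\setminus\{0\}:\quad x^\top Q_j(\vartheta)x\geq0\quad(j=1,\dots,k).
\end{equation}
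\end{lemma}
\begin{proof}
Let $Y:=\diag(1,\dots,d)$ and $Q(\epsilon,\mu):=\mu_0I+\sum_{j=1}^k\mu_j(Q_j+\epsilon Y^j)$. Fix $\vartheta$. Consider the points $[\epsilon_0:\epsilon_1]$ of the complex projective line for which
\[
\epsilon_1\mu_0I+\sum_{j=1}^k\mu_j(\epsilon_0Q_j+\epsilon_1Y^j)
\]
has corank greater than $k$ for some $\mu\in\C^{k+1}\setminus\{0\}$. They form the projection of a projective variety, and hence a Zariski closed set. This set does not contain $[0:1]$, because a nonzero polynomial of degree at most $k$ has at most $k$ roots. So it is finite. Thus, for all small $\epsilon>0$ and all $\mu\neq0$, the corank of $Q(\epsilon,\mu)$ is at most $k$.

For $\mathcal I\subseteq\{1,\dots,d\}$ with $|\mathcal I|\leq k$ and complement $\mathcal J$, and for $z\in\R^{|\mathcal I|}$, define a vector $x^{\mathcal I}$ by
\[
x^{\mathcal I}_{\mathcal I}:=\det(Q_{\mathcal{JJ}})\,z,\qquad x^{\mathcal I}_{\mathcal J}:=-\adj(Q_{\mathcal{JJ}})\,Q_{\mathcal{JI}}\,z,\qquad Q=Q(\epsilon,\mu).
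\]
There are polynomially many such $\mathcal I$. Each $x^{\mathcal I}$ is a polynomial in the boundedly many variables $(\vartheta,\epsilon,\mu,z)$, and is computable in polynomial time. We claim that \eqref{e:few} is equivalent to
\[
\forall\bar\epsilon>0\ \ \exists\,\epsilon\in(0,\bar\epsilon),\,\mu,\,z:\quad\bigvee_{\mathcal I}\Big(x^{\mathcal I}\neq0\ \wedge\ \bigwedge_{j=1}^k(x^{\mathcal I})^\top(Q_j+\epsilon Y^j)x^{\mathcal I}\geq0\Big).
\]
This formula implies \eqref{e:few} by compactness of the unit sphere. Conversely, suppose that \eqref{e:few} holds. For small $\epsilon>0$, let $x$ maximize $\min_jx^\top(Q_j+\epsilon Y^j)x$ on the unit sphere. The maximum is nonnegative, and the Fritz John conditions give $Q(\epsilon,\mu)x=0$ for some $\mu\neq0$. A symmetric matrix has a nonsingular principal submatrix whose size equals its rank. Hence $x=x^{\mathcal I}$ for some $\mathcal I$ and $z$.
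\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
The conditions $N_{22}<0$ and $\rho(A_c)<1$ can be checked in polynomial time. If one of them fails, all answers are negative and $\err_r=\infty$. Otherwise, compute a rational factorization $N|N_{22}=E\Lambda E^\top$ with $E$ of full column rank and $\Lambda>0$. Take $F=E\Lambda^{1/2}$, and substitute $\omega=\Lambda^{-1/2}\eta$ and $g=(x,u)$. By Lemma~\ref{l:contr}, $E\eta=(M-M_c)g$ for some $M\in\sig$ if and only if
\begin{equation}\label{e:rat}
-g^*N_{22}^{-1}g-\eta^*\Lambda^{-1}\eta\geq\big|g^\top N_{22}^{-1}g+\eta^\top\Lambda^{-1}\eta\big| .
\end{equation}
Let $\hat M$ be the matrix of $\hat\Sigma$. By the proof of Theorem~\ref{t:main}, $\err(\hat\Sigma)\geq\gamma$ if and only if, for some $|\zeta|=1$, there is a nonzero complex vector $(x,\hat x,u,y,\hat y,\eta)$ that satisfies \eqref{e:rat} and
\begin{equation}\label{e:ratsys}
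\bbm\zeta x\\y\ebm=M_cg+E\eta,\qquad\bbm\zeta\hat x\\\hat y\ebm=\hat M\bbm\hat x\\u\ebm,\qquad\|y-\hat y\|^2\geq\gamma^2\|u\|^2 .
\end{equation}

Each linear equation can be written as one inequality $-\|\cdot\|^2\geq0$. An inequality $h\geq|s|$ holds if and only if, for some $|\varphi|=1$, we have $h\pm\re(\varphi s)\geq0$ and $\pm\ima(\varphi s)\geq0$. We thus obtain a bounded number of real quadratic inequalities, with the real and imaginary parts of $\zeta$ and $\varphi$ as parameters. Lemma~\ref{l:few} and quantifier elimination prove (ii).

For (i), keep only \eqref{e:rat} and the first equation in \eqref{e:ratsys}, with $u=0$. A nonzero solution exists if and only if $\zeta$ is an eigenvalue of some system in $\sig$.

For (iii), let $V:=\blkdiag(\hat V,I)$, $W:=\blkdiag(\hat W,I)$ and $\hat g:=V(\hat x,u)$. Replace the second equation in \eqref{e:ratsys} by $(\zeta\hat x,\hat y)=W^\top(M_c\hat g+E\hat\eta)$, and impose \eqref{e:rat} also on $(\hat g,\hat\eta)$. Check in addition that $\rho(\hat W^\top A_c\hat V)<1$. As before, the property in (iii) holds if and only if there is no nonzero solution for any $|\zeta|=1$. The number of inequalities is still bounded.

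For the last statement, treat $\gamma$ and the $(r+p)(r+m)$ entries of $\hat M$ as further parameters. Stability of $\hat\Sigma$ is the first-order condition that $\det(\zeta I-\hat A)\neq0$ for $|\zeta|\geq1$. So the set of pairs $(\hat M,\gamma)$ with $\hat\Sigma$ stable, $\gamma>0$ and $\err(\hat\Sigma)<\gamma$ is defined by a formula with a bounded number of variables. Eliminating $\hat M$ yields the interval $(\err_r,\infty)$. For a given $\gamma>\err_r$, a sample point yields the model.
\end{proof}

\subsection{Proof of Theorem~\ref{t:hard}}\label{app:hard}
\begin{proof}
As is common for interval uncertainty \cite{nemirovskii}, we start from maximizing a convex quadratic form over a cube. Deciding whether a graph on $k$ vertices has a cut with at least $K\geq1$ edges is NP-complete \cite{GJS}. Let $W$ be the Laplacian of the graph plus $I$, and put $c:=4K+k-2$. The maximum of $\delta^\top W\delta$ over $[-1,1]^k$ is attained at a vertex. It is at least $c+2$ if such a cut exists, and at most $c-2$ otherwise. Let $n:=2k$, $\epsilon:=1/(8c^2(k+1))$, and
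\[
T:=\bbm0&W/c\\ \one\one^\top+\epsilon I&0\ebm,\qquad\calA:=\{\diag(\delta,\delta')\,T:\ \delta,\delta'\in[-1,1]^k\}.
\]

Suppose that the cut exists. Take $\delta'=\delta\in\{\pm1\}^k$ with $\delta^\top W\delta>c$. The square of the corresponding matrix in $\calA$ is block diagonal, with second block $(\delta\delta^\top+\epsilon I)W/c$. This block has an eigenvalue at least $\delta^\top W\delta/c>1$. So $\calA$ contains a matrix that is not stable.

Suppose that the cut does not exist, so that $I\leq W\leq(c-2)I$. Define
\[
V(x,y):=(\one^\top x)^2+\frac{y^\top Wy+\|x\|^2}{c},\qquad A_0(x,y):=\big(\diag(\delta)Wy/c,\ (\one^\top x)\delta'\big).
\]
By the Cauchy--Schwarz inequality,
\[
V(A_0(x,y))\leq\frac{(\delta^\top Wy)^2}{c^2}+(\one^\top x)^2\,\frac{\delta'^\top W\delta'}{c}+\frac{\|Wy\|^2}{c^3}\leq\Big(1-\frac1c\Big)V(x,y).
\]
Moreover, $c^{-1}\|\cdot\|^2\leq V\leq(k+1)\|\cdot\|^2$. A matrix within distance $\epsilon$ of $\calA$ is within distance $2\epsilon$ of some $A_0$. Its operator norm with respect to $\sqrt V$ is thus at most $1-\frac1{2c}+2\epsilon c(k+1)<1$. So all these matrices have a common quadratic Lyapunov function.

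Stability and the existence of such a function are preserved by transposition. By Lemma~\ref{l:compact}, it therefore suffices to construct, in polynomial time, data with a compact $\sig$ whose set of $A$-matrices contains $\calA$ and lies within distance $\epsilon$ of it. The same with $\calA^\top$ in place of $\calA$ also suffices. Such data are informative, in either sense, if and only if the cut does not exist.

(i) Let $m=p=1$, $\bar T:=\blkdiag(T,1)$ and $Y:=\diag(1,\theta,\dots,\theta^n)$, with an integer $\theta>1$. By Remark~\ref{r:realize}, one trajectory and two noise models produce
\[
N^\pm:=\blkdiag\big(Y^{\pm2},\,-\bar T^{-1}Y^{\pm2}\bar T^{-\top}\big).
\]
With $\Delta:=M\bar T^{-1}$, the two QMIs read $\|Y^{-1}\Delta Y\|\leq1$ and $\|Y\Delta Y^{-1}\|\leq1$. Both hold strictly at $M=0$, and both hold for all diagonal contractions $\Delta$. Together they imply $|\Delta_{ij}|\leq\theta^{-|i-j|}$. Hence the $A$-matrices include $\calA$ and lie within distance $n\|T\|/\theta$ of it. A polynomially large $\theta$ suffices.

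(ii) The set $\calA^\top$ consists of the matrices whose $i$th column lies in the segment $[-t_i,t_i]$ for every $i$, where $t_i:=T^\top e_i$. Let $\Pi_i$ be the orthogonal projection onto $t_i^\perp$, and put $g_{ij}:=\Pi_ie_j$. For an integer $\theta\geq1$, choose rational $r_{ij}>0$ with
\[
\|t_i\|^2\leq r_{ij}^2-\theta^2\|g_{ij}\|^2\leq\|t_i\|^2+1/\theta .
\]
Impose on $a_i:=Ae_i$ the constraints $\|a_i\pm\theta g_{ij}\|\leq r_{ij}$ for all $j$. The segment satisfies them. They imply
\[
\|a_i\|^2+2\theta\,|e_j^\top\Pi_ia_i|\leq\|t_i\|^2+1/\theta\qquad\text{for all }j .
\]
So $a_i$ is within distance $\sqrt n(\|t_i\|^2+1)/(2\theta)+\theta^{-1/2}$ of the segment. Again a polynomially large $\theta$ suffices.

It remains to encode these constraints in one trajectory. List them as $\|Ae_{i_l}-c_l\|\leq r_l$ for $l=1,\dots,m$, where $m:=2n^2$. Take $p=1$, $L=2m$, $y=0$, $x(2m)=0$, and
\[
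x(2l-2)=e_{i_l}/r_l,\qquad u(2l-2)=0,\qquad x(2l-1)=c_l/r_l,\qquad u(2l-1)=e_l .
\]
The matrix $Z_-$ has full row rank, so $\sig$ is compact. The noise bounds at the even times imply the listed constraints. Conversely, if $A$ satisfies these constraints, then $C=0$, $D=0$ and $Be_l=x(2l)-Ax(2l-1)$ give a system in $\sig$. This completes the proof.
\end{proof}

\end{document}
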